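\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\sm}{\setminus}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\sea}{\searrow}
\newcommand{\nea}{\nearrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\thom}{\text{\tt Hom}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct formal deformation between two graph complexes]
{A direct formal deformation from Hom$(K_2,G)$ to the neighborhood complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kozlov's theorem that the polyhedral complex
$\thom(K_2,G)$ and the neighborhood complex $\cn(G)$ of a graph $G$ are
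simple homotopy equivalent.

Giving each simplex of $\cn(G)$ one artificial common neighbor produces a
polyhedral complex which contains both $\thom(K_2,G)$ and $\cn(G)$, and a
single rule collapses it onto either of them. The resulting formal
deformation is explicit, involves no subdivisions, and has length linear in
the number of cells. The proof uses only the definition of an elementary
collapse.
\end{abstract}

\maketitle

\section{Introduction.}

Two standard ways of attaching a space to a graph $G$ go back to Lov\'asz.
One is the neighborhood complex $\cn(G)$, which he used in \cite{Lo} to
settle the Kneser Conjecture. The other is the complex $\thom(K_2,G)$ of
complete bipartite subgraphs of $G$. A fiber argument in the style of
Quillen shows that the two are homotopy equivalent, see
\cite[Proposition~4.2]{BK}.

Kozlov proved in \cite[Theorem 7.2]{Ko1} that they even have the same simple
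homotopy type, and he connected them by an explicit formal deformation. It
is made of four runs of collapses or expansions, together with three passages
between a complex and its barycentric subdivision. Its justification relies
on theorems about monotone poset maps, crosscut complexes, and sets bounded
from below in a lattice. In the same paper Kozlov asked for a simpler natural
deformation.

Other routes to the theorem have become available since then. Csorba
\cite{Cs} obtained a ${\mathbb Z}_2$-version, which also covers the box
complex. Brun and Grinberg \cite{BG} used discrete Morse theory to collapse
the biclique complex of a relation onto its Dowker complexes; for a graph,
this collapses the box complex onto $\cn(G)$. However, $\thom(K_2,G)$ sits in
the box complex as a slice cutting through the simplices, so reaching it
takes a subdivision and a further argument. The shortest derivation we know
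from the literature is to apply Barmak's simple homotopy version of the fiber
lemma, \cite[Theorem 1.2]{Ba}, to the projection $(A,B)\mapsto A$ of face
posets. Barmak's proof rests on a general criterion for an inclusion to be a
simple homotopy equivalence, \cite[(20.1)]{Co}. In addition, one has to check
that the fibers are contractible, and to undo two barycentric subdivisions.

Here we work with the original cells throughout. We define one polyhedral
complex $\cc(G)$ and show that
\[\thom(K_2,G)\nea\cc(G)\sea\cn(G).\]
The two arrows are instances of the same statement,
Proposition~\ref{prop:coll}, which is verified in two paragraphs from the
definitions. No subdivisions, fiber lemmas, lattices, or discrete Morse
theory enter the proof. The complex $\cc(G)$ is functorial in $G$, and the
deformation takes at most two moves per cell of $\thom(K_2,G)$, so it answers
Kozlov's question.

The ingredients have precedents. As a space, $\cc(G)$ is the mapping cylinder
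of the projection $\thom(K_2,G)\ra\cn(G)$. Mapping cylinders, and their
collapses onto the target, are classical tools of simple homotopy theory, see
\cite[\S 5]{Co}; a poset version is the key to \cite{BM,Ba}. Yoon \cite{Yo}
described the biclique complex as a double mapping cylinder, and $\cc(G)$ is
one half of it. Pairing cells by means of a chosen common neighbor is the
device of \cite{BG}, and our lexicographic ordering of the pairs is similar
to the one in Kozlov's treatment of folds, \cite[Theorem 3.3]{Ko2}. What we
add is the observation that the cylinder is a subcomplex of a product of two
simplices, in which both of its ends are cut out by a condition of the same
form.

\section{Notations.}

Graphs are finite and undirected, and loops are allowed. We fix a graph $G$
with vertex set $V$. For $A\subseteq V$, we write $N(A)$ for the set of
vertices which are adjacent to every vertex of $A$. Thus $A'\subseteq A$
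implies $N(A')\supseteq N(A)$.

For a finite set $U$, we write $\Delta^U$ for the simplex with vertex set
$U$. The cells of the polyhedral complex $\Delta^U\times\Delta^W$ are written
as pairs $(A,B)$ of nonempty sets $A\subseteq U$, $B\subseteq W$. The cell
$(A,B)$ has dimension $|A|+|B|-2$, and it is a face of $(A',B')$ exactly when
$A\subseteq A'$ and $B\subseteq B'$.

The simplices of the {\it neighborhood complex} $\cn(G)$ are the nonempty
sets $A\subseteq V$ with $N(A)\neq\emptyset$. The complex $\thom(K_2,G)$
consists of the cells $(A,B)$ of $\Delta^V\times\Delta^V$ with
$B\subseteq N(A)$. Every such cell has $A\in\cn(G)$, because $B$ is nonempty.

Let $\tau$ be a cell of a finite polyhedral complex $X$, and let $\sigma$ be
a face of $\tau$ of codimension one. If $\sigma$ and $\tau$ are the only
cells of $X$ containing $\sigma$, then deleting both of them leaves a
subcomplex. This move is an {\it elementary collapse}, and its inverse is an
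{\it elementary expansion}. We write $X\sea Y$, or $Y\nea X$, if some
sequence of elementary collapses turns $X$ into $Y$. A finite sequence of
moves of the two kinds is a {\it formal deformation}, and complexes joined by
one have the same {\it simple homotopy type}, see \cite[\S 4]{Co}.

\section{Collapsing the neighborhood cylinder of a graph.}

Take a new symbol $*\notin V$, and set $V^*:=V\cup\{*\}$ and
$N^*(A):=N(A)\cup\{*\}$.

\begin{df}\label{df:cyl}
The {\bf neighborhood cylinder} $\cc(G)$ consists of all cells $(A,B)$ of
$\Delta^V\times\Delta^{V^*}$ such that
\[A\in\cn(G)\quad\text{and}\quad B\subseteq N^*(A).\]
For $S\subseteq V^*$, the cells $(A,B)$ of $\cc(G)$ with $B\subseteq S$ form
the complex $\cc_S(G)$.
\end{df}

All these conditions persist when $A$ and $B$ are replaced by nonempty
subsets, so $\cc(G)$ and $\cc_S(G)$ are indeed subcomplexes of
$\Delta^V\times\Delta^{V^*}$.

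\begin{prop}\label{prop:coll}
If $S\subseteq V^*$ meets $N^*(A)$ for every $A\in\cn(G)$, then
$\cc(G)\sea\cc_S(G)$.
\end{prop}

\pr For each $A\in\cn(G)$ choose an element $c(A)\in S\cap N^*(A)$. We have
to delete the cells $(A,B)$ of $\cc(G)$ with $B\not\subseteq S$. Adding
$c(A)$ to $B$, or removing it from $B$, gives another such cell: the new set
still lies in $N^*(A)$, and it has the same nonempty part outside of $S$.
Hence the cells to be deleted split into pairs
\[\sigma=(A,B),\quad\tau=(A,B\cup\{c(A)\}),\qquad\text{where }c(A)\notin B.\]
Delete these pairs in the order of decreasing $|A|$, and, for equal $|A|$, in
the order of decreasing $|B|$. Remaining ties are broken arbitrarily.

Consider one pair $\sigma,\tau$ as above, and let $(A',B')$ be any third cell
of $\cc(G)$ containing $\sigma$. Since $B'\supseteq B$, we have
$B'\not\subseteq S$, so this cell also belongs to a pair, whose smaller
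member is $(A',B'\sm\{c(A')\})$. If $A'\neq A$, then $|A'|>|A|$. If $A'=A$,
then $B'\sm\{c(A)\}$ contains $B$ properly, because $(A',B')$ is neither
$\sigma$ nor $\tau$. In both cases $(A',B')$ is deleted before $\sigma$.
Therefore, when their turn comes, $\sigma$ and $\tau$ are the only remaining
cells containing $\sigma$, and deleting them is an elementary collapse.
\qed

\section{Application to Hom-complexes and neighborhood complexes.}

Kozlov's theorem now follows by making two choices of $S$.

\begin{thm}\label{thm:main}
For every graph $G$ we have
\begin{equation}\label{eq:def}
\thom(K_2,G)\nea\cc(G)\sea\cn(G),
\end{equation}
where $\cn(G)$ is identified with $\cn(G)\times\{*\}$. In particular,
$\thom(K_2,G)$ and $\cn(G)$ have the same simple homotopy type.
\end{thm}

\pr By definition, $\cc_V(G)=\thom(K_2,G)$ and
$\cc_{\{*\}}(G)=\cn(G)\times\{*\}$. For every $A\in\cn(G)$, the set $N^*(A)$
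meets $V$, since $N(A)\neq\emptyset$, and it contains $*$. Apply
Proposition~\ref{prop:coll} with $S=V$ and with $S=\{*\}$.
\qed

\vskip5pt

The proof is now complete, and the rest of the paper describes the
deformation which it produces. To list the moves, number the vertices of $G$,
and let $c(A)$ be the first vertex of $N(A)$.

\vskip3pt

\nin{\it Deformation algorithm from $\thom(K_2,G)$ to $\cn(G)$.}

\vskip3pt

\nin{\bf Step 1.} Run through all $(A,B)$ with $A\in\cn(G)$ and
$*\in B\subseteq N^*(A)\sm\{c(A)\}$, in lexicographically increasing order of
$(|A|,|B|)$. Each time, add the cells $(A,B)$ and $(A,B\cup\{c(A)\})$.

\vskip3pt

\nin{\bf Step 2.} Run through all cells $(A,B)$ of $\thom(K_2,G)$, in
lexicographically decreasing order of $(|A|,|B|)$. Each time, delete the
cells $(A,B)$ and $(A,B\cup\{*\})$.

\begin{crl}
Let $h$ and $n$ be the numbers of cells of $\thom(K_2,G)$ and of $\cn(G)$.
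\begin{enumerate}
\item[(a)] The deformation \eqref{eq:def} consists of $(h+n)/2\leq h$
elementary expansions, followed by $h$ elementary collapses. All its cells
have dimension at most $\dim\thom(K_2,G)+1$.
\item[(b)] The homotopy equivalence determined by \eqref{eq:def} is
homotopic to the projection $\thom(K_2,G)\ra\cn(G)$ onto the first factor.
Hence this projection is a simple homotopy equivalence.
\item[(c)] Every graph homomorphism $f:G\ra H$ induces, functorially, a
cellular map $\cc(G)\ra\cc(H)$, which extends the usual induced maps
$\thom(K_2,G)\ra\thom(K_2,H)$ and $\cn(G)\ra\cn(H)$.
\end{enumerate}
\end{crl}

\pr (a) Step 2 has $h$ moves and leaves $n$ cells, so $\cc(G)$ has $2h+n$
cells. Step~1 therefore adds $h+n$ cells, two at a time. The injection
$A\mapsto(A,N(A))$ shows that $n\leq h$. Every cell of $\cc(G)$ is a face of
some $(A,N^*(A))$, whose dimension exceeds that of the cell $(A,N(A))$ of
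$\thom(K_2,G)$ by one.

(b) Let $i$ and $j$ be the inclusions of $\thom(K_2,G)$ and of $\cn(G)$ into
$\cc(G)$. The deformation determines the homotopy class of $r\circ i$, where
$r$ is any homotopy inverse of $j$. The projection $p:\cc(G)\ra\cn(G)$ onto
the first factor satisfies $p\circ j=\mathrm{id}$, so we may take $r=p$.

(c) Set $f(*):=*$, and take the product of the simplicial maps which $f$
induces on the two factors. It sends a cell $(A,B)$ of $\cc(G)$ onto
$(f(A),f(B))$, and this is a cell of $\cc(H)$ because
$\emptyset\neq f(N(A))\subseteq N(f(A))$. The formula respects compositions,
and it gives the usual maps when $B\subseteq V$ and when $B=\{*\}$.
\qed

\begin{rem}
For $G=K_3$, the complex $\cc(G)$ is an annulus made of three triangles and
three squares. It is bounded by the $6$-cycle $\thom(K_2,K_3)$ and the
$3$-cycle $\cn(K_3)$. Neither cycle admits an elementary collapse, so any
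formal deformation between them needs both expansions and collapses. It also
needs $2$-cells, since moves between $1$-dimensional complexes only add or
delete leaves. Thus, in general, neither the number of runs in
\eqref{eq:def} nor the dimension bound can be lowered.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm:main} never uses the symmetry of adjacency. It
applies unchanged to any relation $R\subseteq U\times W$ between finite sets,
with $N(A):=\{w\in W\,|\,A\times\{w\}\subseteq R\}$. Using it for $R$ and for
its transpose, we see that the complex of all cells $(A,B)$ with
$A\times B\subseteq R$ has the simple homotopy type of each of the two Dowker
complexes of $R$. This recovers the simple homotopy version of Dowker's
theorem, proved in \cite{Ba} and again in \cite{BG}.
\end{rem}

\begin{thebibliography}{Ko2}

\bibitem[BK]{BK} E.\ Babson, D.N.\ Kozlov, {\it Complexes of graph
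homomorphisms}, Israel J.\ Math.\ {\bf 152} (2006), 285--312.

\bibitem[Ba]{Ba} J.A.\ Barmak, {\it On Quillen's Theorem A for posets},
J.\ Combin.\ Theory Ser.\ A {\bf 118} (2011), 2445--2453; arXiv:1005.0538.

\bibitem[BM]{BM} J.A.\ Barmak, E.G.\ Minian, {\it Simple homotopy types and
finite spaces}, Adv.\ Math.\ {\bf 218} (2008), 87--104.

\bibitem[BG]{BG} M.\ Brun, D.\ Grinberg, {\it The Dowker theorem via discrete
Morse theory}, preprint, 2024; arXiv:2407.15454.

\bibitem[Co]{Co} M.M.\ Cohen, {\it A course in simple-homotopy theory},
Graduate Texts in Mathematics {\bf 10}, Springer-Verlag, 1973.

\bibitem[Cs]{Cs} P.\ Csorba, {\it On the simple ${\mathbb Z}_2$-homotopy
types of graph complexes and their simple ${\mathbb Z}_2$-universality},
Canad.\ Math.\ Bull.\ {\bf 51} (2008), 535--544.

\bibitem[Ko1]{Ko1} D.N.\ Kozlov, {\it Simple homotopy types of Hom-complexes,
neighborhood complexes, Lov\'asz complexes, and atom crosscut complexes},
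Topology Appl.\ {\bf 153} (2006), 2445--2454; arXiv:math/0503613.

\bibitem[Ko2]{Ko2} D.N.\ Kozlov, {\it A simple proof for folds on both sides
in complexes of graph homomorphisms}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 134}
(2006), 1265--1270; arXiv:math/0408262.

\bibitem[Lo]{Lo} L.\ Lov\'asz, {\it Kneser's conjecture, chromatic number,
and homotopy}, J.\ Combin.\ Theory Ser.\ A {\bf 25} (1978), 319--324.

\bibitem[Yo]{Yo} I.H.R.\ Yoon, {\it Short, new proofs of Dowker duality},
preprint; arXiv:2408.13136.

\end{thebibliography}

\end{document}
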